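\documentclass[a4paper,leqno,11pt]{amsart}

\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{fullpage}
\usepackage{hyperref}
\hypersetup{colorlinks=true,citecolor=blue,urlcolor=black}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Kum}{Kum}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\tors}{tors}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\title[The topological Brauer group of generalized Kummer varieties]
{A short proof that generalized Kummer varieties have trivial topological Brauer group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
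We show that the second integral homology group of a generalized Kummer variety of dimension at least four is generated by seven elements. Having rank seven, it is free, so the topological Brauer group vanishes. This gives a short proof of the bounds of Hartlieb and Verni and settles the dimensions they left open.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Hilbert schemes of points on K3 surfaces and generalized Kummer varieties are the two series of compact hyper-K\"ahler manifolds constructed by Beauville \cite{Bea}. The integral cohomology of the first series is torsion-free by a theorem of Markman \cite{Mar}, see also \cite{Tot}. Less is known about the generalized Kummer variety $\Kum_{n-1}(A)$, of dimension $2n-2$, attached to a complex abelian surface $A$. Kapfer and Menet \cite{KM} proved that its cohomology is torsion-free for $n=3$. For arbitrary $n$, Fu, Huang and Li \cite[Thm.\ A.1]{FHL} excluded $p$-torsion for all primes $p>n$.

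Torsion in degree three is tied to the Brauer group. For a smooth complex projective variety $X$, the \emph{topological Brauer group} $H^3(X,\Z)_{\tors}$ is the quotient of $\Br(X)$ by its divisible part:
\begin{equation}\label{eq:brauer}
0\to \bigl(H^2(X,\Z)/\NS(X)\bigr)\otimes\Q/\Z\to \Br(X)\to H^3(X,\Z)_{\tors}\to 0.
\end{equation}
Hartlieb and Verni \cite{HV} bounded the exponent of this group for $X=\Kum_{n-1}(A)$. Their bound gives vanishing for odd $n$, and they raised the following question.

\begin{question}\label{que}
Is $H^3(\Kum_{n-1}(A),\Z)$ also torsion-free for even $n\geq 4$?
\end{question}

The same question arises in the computation of Brauer groups of Enriques manifolds \cite{FRTV}. We answer it by an argument that treats all $n\geq 3$ at once.

\begin{theorem}\label{thm:main}
For every abelian surface $A$ and every $n\geq 1$,
\[
H^3(\Kum_{n-1}(A),\Z)_{\tors}=0.
\]
\end{theorem}

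In particular, we recover the main theorem of \cite{HV}.

\begin{corollary}[Hartlieb--Verni]
The group $H^3(\Kum_{n-1}(A),\Z)_{\tors}$ is annihilated by $\gcd(8,n)$ if $n\neq 6$, and by $6$ if $n=6$.
\end{corollary}

The proof in \cite{HV} combines two transfer arguments. One rests on Markman's theorem for $A^{[n-1]}$. The other rests on the cohomology of the alternating group in degrees up to three, which is obtained from Schur's work for $n\geq 8$ and by computer for $n\leq 7$.

We use none of these inputs and count generators instead. For $n\geq 3$, the group $H_2(\Kum_{n-1}(A),\Z)$ has rank seven, so it is free as soon as seven elements generate it. We deform $A$ to a product $E\times F$ of elliptic curves. The exceptional divisor then accounts for one generator, each of the two curves for one more, and $H_1(E,\Z)\otimes H_1(F,\Z)$ for the last four. The main point is that the subschemes contained in one elliptic curve form a projective space. This kills the classes coming from configurations of distinct points on that curve, so we never have to compute them.

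The idea of removing diagonals and applying the Cartan--Leray spectral sequence is taken from \cite{HV}, whose approach builds on \cite{KM}. Specializing to $E\times F$ is a familiar device, used for instance in \cite{Gul}. The analogous freeness statement for the singular variety resolved by $\Kum_{n-1}(A)$ is due to Adem, G\'omez and Gritschacher \cite[Sec.\ 4]{AGG}. For them this variety is the space of conjugacy classes of commuting quadruples in $SU(n)$, and they argue by stabilizing symmetric products. We do not use their result, but the K\"unneth decomposition in Section \ref{sec:mixed} parallels their rational computation \cite[Sec.\ 2]{AGG}.

\section{Generalized Kummer varieties}\label{sec:kummer}

Homology is taken with integer coefficients. Until Section \ref{sec:conclusion} we fix $n\geq 3$, and we write $G\coloneqq\mathfrak S_n$. For an abelian variety $B$, let
\[
K_B\coloneqq\{(x_1,\dots,x_n)\in B^n\mid x_1+\dots+x_n=0\}\simeq B^{n-1},
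\]
and let $K_B^\circ\subseteq K_B$ be the open subset on which the $x_i$ are pairwise distinct. The group $G$ acts on $K_B$ by permuting the coordinates, and it acts freely on $K_B^\circ$. The complement of $K_B^\circ$ is the union of the diagonals
\begin{equation}\label{eq:diagonals}
\Delta_{ij}\coloneqq\{x\in K_B\mid x_i=x_j\}\simeq B^{n-2},\qquad i<j.
\end{equation}
Here the isomorphism forgets $x_j$ and one coordinate $x_k$ with $k\notin\{i,j\}$.

The generalized Kummer variety $X\coloneqq\Kum_{n-1}(A)$ is the fiber over $0$ of the summation map $A^{[n]}\to A$ on the Hilbert scheme of $n$ points. By \cite[Sec.\ 7, Prop.\ 8 and Thm.\ 4]{Bea}, it is a smooth connected projective variety of dimension $2n-2$ with
\begin{equation}\label{eq:b2}
b_2(X)=7.
\end{equation}

A family of abelian surfaces gives rise to a smooth proper family of generalized Kummer varieties. Every abelian surface deforms to a product, since its period matrix can be joined to a diagonal one in the Siegel upper half-space. By Ehresmann's theorem, we may therefore assume from now on that
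\[
A=E\times F
\]
for two elliptic curves $E$ and $F$. Then $K_A=K_E\times K_F$ with the diagonal action of $G$. We identify $K_E$ and $K_F$ with the subspaces $K_E\times\{0\}$ and $\{0\}\times K_F$.

\subsection{Removing the exceptional divisor}
We will use the following standard form of duality.

\begin{lemma}\label{lem:duality}
Let $M$ be a smooth connected projective variety and $Z\subseteq M$ a closed algebraic subset of codimension at least $c$. Then $H_q(M,M\smallsetminus Z)=0$ for $q<2c$, and $H_{2c}(M,M\smallsetminus Z)$ is the free abelian group on the irreducible components of $Z$ of codimension $c$. This identification is compatible with algebraic automorphisms of $(M,Z)$.
\end{lemma}

\begin{proof}
Let $d=\dim M$. Duality \cite[Sec.\ 3.3]{Hat} gives $H_q(M,M\smallsetminus Z)\simeq H^{2d-q}(Z,\Z)$. The cohomology of $Z$ vanishes above degree $2d-2c$. In that degree, it has a basis dual to the fundamental classes of the components of dimension $d-c$. Algebraic automorphisms preserve all the orientations involved.
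\end{proof}

Let $X^\circ\coloneqq K_A^\circ/G\subseteq X$ be the open subset of reduced subschemes, and let
\[
I\coloneqq \operatorname{im}\bigl(H_2(X^\circ)\to H_2(X)\bigr).
\]

\begin{lemma}\label{lem:divisor}
The group $H_2(X)/I$ is cyclic.
\end{lemma}

\begin{proof}
This group embeds into $H_2(X,X^\circ)$. By Lemma \ref{lem:duality}, it suffices to know that $X\smallsetminus X^\circ$ has only one component of codimension one. This is well known, see \cite[Sec.\ 7]{Bea}, and we recall the reason.

The punctual Hilbert scheme of length $m$ has dimension $m-1$ by \cite{Bri}. Hence the locus in $X$ of subschemes supported at exactly $k$ points has dimension $(2k-2)+(n-k)$, that is, codimension $n-k$. For $k=n-1$, it is a $\PP^1$-bundle over the set of cycles $2[x_1]+[x_2]+\dots+[x_{n-1}]$ with distinct $x_i$ and sum zero. This set is the image of an open subset of $\Delta_{12}\simeq A^{n-2}$, so it is irreducible.
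\end{proof}

\section{Quotient by the symmetric group}

It remains to generate $I$ by six elements. To exploit the product structure of $K_A$, we put the diagonals back by means of equivariant homology. For a $G$-space $M$ and an invariant subspace $M'$, write
\[
H^G_*(M,M')\coloneqq H_*(EG\times_G M,\,EG\times_G M').
\]
If $M$ is a manifold on which $G$ acts freely, then $H_*^G(M)\simeq H_*(M/G)$, naturally in $M$. For a $G$-module $V$, we denote the coinvariants by $V_G\coloneqq V/\langle gv-v\mid g\in G,\ v\in V\rangle$.

\begin{lemma}\label{lem:pairs}
Suppose that $H_q(M,M')=0$ for $q\leq 1$. Then there is an exact sequence
\[
H_2^G(M')\to H_2^G(M)\to H_2(M,M')_G.
\]
If $H_q(M,M')=0$ for all $q\leq 3$, then the first map is an isomorphism.
\end{lemma}

\begin{proof}
Consider the Cartan--Leray spectral sequence $H_p(G,H_q(M,M'))\Rightarrow H^G_{p+q}(M,M')$, see \cite[Secs.\ VII.5 and VII.7]{Bro}. Under the first hypothesis, it gives $H_2^G(M,M')\simeq H_2(M,M')_G$. Under the second, it gives $H_2^G(M,M')=H_3^G(M,M')=0$. Both assertions now follow from the long exact sequence of the pair.
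\end{proof}

By \eqref{eq:diagonals}, the complement of $K_A^\circ$ in $K_A$ has codimension two. Lemmas \ref{lem:duality} and \ref{lem:pairs} thus show that $H_2^G(K_A^\circ)\to H_2^G(K_A)$ is an isomorphism. Its inverse yields a surjection
\[
\varphi\colon H_2^G(K_A)\simeq H_2^G(K_A^\circ)\simeq H_2(X^\circ)\twoheadrightarrow I.
\]
Let $I_E\subseteq I$ be the image of the composition $H_2^G(K_E)\to H_2^G(K_A)\xrightarrow{\varphi}I$, and define $I_F$ in the same way.

\section{Counting generators}

The six generators of $I$ are provided by the next statement.

\begin{proposition}\label{prop:count}
\leavevmode
\begin{enumerate}
\item The groups $I_E$ and $I_F$ are cyclic.
\item The group $I/(I_E+I_F)$ can be generated by four elements.
\end{enumerate}
\end{proposition}

Recall that if an abelian group can be generated by $r$ elements, then so can each of its subquotients.

\subsection{Proof of Proposition \ref{prop:count}: the elliptic curves}
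By symmetry, it is enough to treat $E$. The complement of $K_E^\circ$ in $K_E$ is the union of the irreducible divisors $\Delta_{ij}\simeq E^{n-2}$, which $G$ permutes transitively. Hence $H_2(K_E,K_E^\circ)_G\simeq\Z$ by Lemma \ref{lem:duality}, and Lemma \ref{lem:pairs} gives an exact sequence
\[
H_2^G(K_E^\circ)\to H_2^G(K_E)\to\Z.
\]
So it suffices to show that $H_2^G(K_E^\circ)$ maps to zero in $I\subseteq H_2(X)$. Since $K_E^\circ\subseteq K_A^\circ$, the definition of $\varphi$ shows that the map in question is induced by the inclusion $K_E^\circ/G\subseteq X$.

By Abel's theorem, the effective divisors on $E$ of degree $n$ and sum zero form the linear system $|n[0]|\simeq\PP^{n-1}$. Viewing them as subschemes of $E\times\{0\}\subseteq A$, we can factor this inclusion as
\[
K_E^\circ/G=\PP^{n-1}\smallsetminus D\hookrightarrow\PP^{n-1}\hookrightarrow X.
\]
Here $D$ is the hypersurface of non-reduced divisors, that is, the image of $\Delta_{12}$ under the finite map $K_E\to\PP^{n-1}$. A $2$-cycle in $\PP^{n-1}\smallsetminus D$ is homologous in $\PP^{n-1}$ to $a$ times a line, for some $a\in\Z$. Its intersection number $a\deg D$ with $D$ is zero, so $a=0$. Thus $H_2(K_E^\circ/G)\to H_2(X)$ is the zero map, which proves (1). \qed

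\subsection{Proof of Proposition \ref{prop:count}: the mixed classes}\label{sec:mixed}
Let $e_1,\dots,e_n$ be the standard basis of the permutation module $\Z^n$, and let $L\subseteq\Z^n$ be the submodule of vectors with coordinate sum zero.

\begin{lemma}\label{lem:lattice}
The group $(L\otimes L)_G$ is cyclic.
\end{lemma}

\begin{proof}
The tensors $t_{ijk}\coloneqq(e_i-e_k)\otimes(e_j-e_k)$, with $i,j,k$ pairwise distinct, form a single $G$-orbit. So it is enough to show that they generate $L\otimes L$. This group has the basis $(e_i-e_n)\otimes(e_j-e_n)$ with $i,j<n$. For $i\neq j$, the basis element is $t_{ijn}$. For $i=j$, it is $t_{ikn}+t_{nki}$, where $k$ is any index other than $i$ and $n$.
\end{proof}

Let $W\coloneqq K_E\cup K_F\subseteq K_E\times K_F=K_A$. Tori have free homology, so the relative K\"unneth formula gives a $G$-equivariant isomorphism
\[
H_*(K_A,W)\simeq H_*(K_E,\{0\})\otimes H_*(K_F,\{0\}).
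\]
As $K_E=L\otimes_\Z E$, we have $H_1(K_E)\simeq L\otimes H_1(E)\simeq L^{\oplus 2}$, and likewise for $F$. Therefore $H_q(K_A,W)=0$ for $q\leq 1$, while $H_2(K_A,W)\simeq(L\otimes L)^{\oplus 4}$. Lemma \ref{lem:pairs} gives an exact sequence
\begin{equation}\label{eq:mixed}
H_2^G(W)\to H_2^G(K_A)\to \bigl((L\otimes L)_G\bigr)^{\oplus 4}.
\end{equation}

The tori $K_E$ and $K_F$ meet only at the origin, and in each of them a small invariant ball contracts equivariantly to this point. We thus have a Mayer--Vietoris sequence
\[
H_2^G(K_E)\oplus H_2^G(K_F)\to H_2^G(W)\to H_1^G(\{0\})\to H_1^G(K_E)\oplus H_1^G(K_F).
\]
The last map is injective, because $\{0\}$ is an equivariant retract of $K_E$. Hence the first map is surjective, and $\varphi$ sends the image of $H_2^G(W)$ onto $I_E+I_F$. It follows that $I/(I_E+I_F)$ is a subquotient of the last term of \eqref{eq:mixed}. By Lemma \ref{lem:lattice}, that term can be generated by four elements, which proves (2). \qed

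\section{Conclusion}\label{sec:conclusion}

Adding up the generators gives the result announced in the introduction.

\begin{theorem*}[Theorem \ref{thm:main}]
For every abelian surface $A$ and every $n\geq 1$,
\[
H^3(\Kum_{n-1}(A),\Z)_{\tors}=0.
\]
\end{theorem*}

\begin{proof}
For $n\leq 2$, the variety $X=\Kum_{n-1}(A)$ is a point or a K3 surface, so $H^3(X,\Z)=0$. Let $n\geq 3$. As explained in Section \ref{sec:kummer}, we may assume that $A=E\times F$. By Proposition \ref{prop:count} and Lemma \ref{lem:divisor}, the successive quotients of the filtration
\[
0\subseteq I_E+I_F\subseteq I\subseteq H_2(X)
\]
can be generated by two, four and one elements, respectively. So there is a surjection $\Z^7\to H_2(X)$. By \eqref{eq:b2}, its kernel has rank zero and is therefore trivial. Thus $H_2(X)\simeq\Z^7$, and the universal coefficient theorem gives $H^3(X,\Z)_{\tors}\simeq H_2(X)_{\tors}=0$.
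\end{proof}

Deformation invariance and the sequence \eqref{eq:brauer} now yield the following.

\begin{corollary}
Let $X$ be a hyper-K\"ahler manifold of $\Kum_m$-type with $m\geq 2$. Then $H^3(X,\Z)$ is torsion-free. If $X$ is projective of Picard rank $\rho$, then $\Br(X)\simeq(\Q/\Z)^{7-\rho}$.
\end{corollary}

\end{document}
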